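\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\def\rr{\mathcal{R}}
\def\J{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\II{\mathcal{I}}
\def\DD{\mathcal{D}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\bb{\mathfrak{b}}
\def\MM{\mathfrak{M}}
\def\SG{\mathfrak{S}}

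\title{On Rees Algebras of Modules of Differentials and Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of an arbitrary smooth projective variety of dimension $n$, in characteristic zero and in a sufficiently ample embedding. We show that the Rees algebra of the module of K\"ahler differentials of $R$ is defined by explicit quadrics and cubics, and we compute its depth. More generally, we find the defining equations for the module of jets of any order $r$. They have degree at most $\min\{n+1,r+2\}$, and both bounds are attained. In particular, we obtain the ideals of the tangential variety and of all the osculating varieties.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the defining ideal of the Rees algebra of a module over a singular ring. Let $R=k[x_0,\ldots,x_N]/I_X$ be the homogeneous coordinate ring of a projective variety $X$, and let $E$ be a finite graded $R$-module generated in one degree. Its Rees algebra $\rr(E)$ is the quotient of $\Sym(E)$ by the $R$-torsion. A choice of generators of $E$ gives a surjection $k[x,T]\to\rr(E)$, whose kernel $\J$ we call the \emph{defining ideal}. The members of $\J$ that involve only the variables $T$ define the special fiber ring.

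Over a polynomial ring, $\J$ is known for linearly and almost linearly presented perfect ideals of height two under suitable hypotheses, by work of Morey and Ulrich \cite{MU} and of Boswell and Mukundan \cite{BM}. Weaver \cite{W1} carried these results over to modules of projective dimension one over hypersurface rings. As a principal reason to leave polynomial rings he points to the module of K\"ahler differentials $\Omega_R$, for which the special fiber ring is the coordinate ring of the tangential variety of $X$.

The algebra $\rr(\Omega_R)$ was studied by Simis, Ulrich and Vasconcelos \cite{SUV} and by Costantini and Dang \cite{CD}. Weaver \cite{W2} later found its equations for certain complete intersections of quadrics. The ideal of the tangential variety was investigated by Landsberg and Weyman \cite{LW} for homogeneous varieties, and determined by Oeding and Raicu \cite{OR} for Segre--Veronese varieties. For rational normal curves its syzygies were studied in \cite{AFPRW}. For curves of large degree, Park \cite{Park} proved arithmetic normality and Choe \cite{Choe} described the quadrics in the ideal. For secant varieties there are results in every dimension \cite{CLPS,AP}, but we know of no such result for the tangential variety or for $\rr(\Omega_R)$.

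We solve the problem for every smooth projective variety, provided the embedding is sufficiently ample. Let $X$ be embedded by $V=H^0(X,L)$. We view $V^{\otimes t}$ as $H^0(X^t,L^{\boxtimes t})$, and forms of degree $t$ as symmetric tensors. Let $Q_w\subset V\otimes V$ be the space of tensors that vanish to order at least $w$ on the diagonal and are symmetric for $w$ even, alternating for $w$ odd. If $L=L_1\otimes L_2$, let $\Gamma$ be the matrix of the multiplication $H^0(L_1)\otimes H^0(L_2)\to V$, with entries written as linear forms in $T$. Theorems \ref{diff} and \ref{depth} give the following.

\begin{theorem}\label{A}
Let $X$ be a smooth projective variety of dimension $n\ge1$ over an algebraically closed field of characteristic zero, and let $L=L_1\otimes L_2$ with $L_1,L_2$ sufficiently ample. The defining ideal of $\rr(\Omega_R)$ is
$$\J=\big(Q_2(x,x),\,Q_2(x,T),\,Q_3(x,T),\,Q_4(T,T)\big)+I_3(\Gamma),$$
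and the ideal of the tangential variety is $(Q_4(T,T))+I_3(\Gamma)$. A minimal generating set of either ideal contains exactly $h^0(X,S_{2,2}\Omega_X\otimes L^3)$ cubics. Moreover, $\rr(\Omega_R)$ has depth $3$ if $H^1(X,\OO_X)=0$, and depth $2$ otherwise.
\end{theorem}

Here $S_{2,2}$ is the Schur functor. The first two spaces of quadrics define $\Sym(\Omega_R)$, and each $Q_w$ is spanned by products of $w$ determinants of size two (Proposition \ref{quadrics}). Maximal minors of a Jacobian dual, the source of equations in \cite{MU,BM,W1}, have degree $\dim V$ here, so a different method is needed.

Our method applies to derivatives of any order. The $r$-jets of the linear forms generate an $R$-module $E_r$, and $\rr(E_1)=\rr(\Omega_R)$. The special fiber ring $F$ of $E_r$ is the coordinate ring of the $r$-th \emph{osculating variety}, the union of the $r$-th osculating spaces of $X$. For the $m$-th Veronese variety this is the variety of forms $\ell^{m-r}g$ with $\ell$ linear. Its equations were studied for binary forms by Weyman \cite{Wey}. For $n,r\geq 2$ we are not aware of a description even in the Veronese case.

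Let $D_t\subset k[T]_t$ be the space of forms that vanish to order at least $rt+1$ on the small diagonal of $X^t$. The next statement summarizes Theorems \ref{fiber} and \ref{main} and Corollary \ref{rt}.

\begin{theorem}\label{B}
Let $X$ be as above and fix $r,p_0\ge1$. If $L$ is sufficiently ample, then:
\begin{enumerate}[(a)]
\item The ideal of the $r$-th osculating variety is generated by the spaces $D_t$ with $2\le t\le\min\{n+1,r+2\}$.
\item The defining ideal of $\rr(E_r)$ is generated by these spaces, the quadrics of $I_X$, and the bilinear forms in $x,T$ that vanish to order at least $r+1$ on the diagonal of $X^2$.
\item The relation type of $E_r$ is $n+1$ if $r\ge 2n-2$. It is $r+2$ if $r$ is odd and $n\ge r+1$.
\item $\Tor_p^{k[T]}(F,k)_{p+q}=0$ for $p\le p_0$ and $q>n$. The regularity of $F$ is bounded in terms of $n$ and $r$ alone.
\end{enumerate}
\end{theorem}

The ampleness required in these theorems is not made effective. Some such hypothesis is necessary, as Example \ref{ex} shows.

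Computing syzygies by Serre vanishing on the powers $X^t$ goes back to Green \cite{Green} and Inamdar \cite{Inamdar}. That technique handles one degree $t$ at a time and reduces the question to a local one. Two further steps are needed here. We solve the local problem by identifying the relevant complex with a \v Cech complex of a determinantal ring. We then bound the degrees that can occur, independently of $L$, by degenerating $F$ to the section ring of a sheaf of algebras that does not depend on $L$.

The paper is arranged as follows. Section \ref{prelim} fixes notation and collects vanishing statements. Section \ref{local} treats the local problem, and Section \ref{osc} the special fiber ring. In Section \ref{jets} we obtain the defining ideal of $\rr(E_r)$. Section \ref{kahler} specializes to $\Omega_R$.

\section{Conventions, Notation, and Preliminaries}\label{prelim}

\subsection{Modules of Jets}

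\begin{setting}\label{set}
Let $k$ be an algebraically closed field of characteristic zero, $X$ a smooth projective variety of dimension $n\ge1$, and $r\geq1$ an integer. Write $\Omega=\Omega_X$, and let $\II$ be the ideal of the diagonal in $X^2$. Let $L$ be a very ample line bundle and $V=H^0(X,L)$. Let $S=k[x]$ and $U=k[T]$ be two copies of $\Sym V$, and let $R=S/I_X$. We denote by
$$\PP=p_{1*}\big(p_2^*L\otimes\OO_{X^2}/\II^{r+1}\big)$$
the bundle of $r$-jets, and by $j:L\to\PP$ the $k$-linear Taylor map. We assume that $j(V)$ generates $\PP$. Let $M_0$ and $M_r$ be the kernels of $V\otimes\OO_X\to L$ and $V\otimes\OO_X\to\PP$.
\end{setting}

Let $E_r$ be the $R$-submodule of $\bigoplus_{i\ge0}H^0(L^i\otimes\PP)$ generated by $j(V)$, and put
$$\widetilde\rr=\bigoplus_{i,t\ge0}H^0(X,L^i\otimes S^t\PP).$$
This ring is torsion-free over $R$, and $\Sym(E_r)\to\widetilde\rr$ is an isomorphism away from the vertex of $\Spec R$. Hence $\rr=\rr(E_r)$ is the image of $S\otimes U\to\widetilde\rr$, and $\J$ is the kernel of this map. The special fiber ring is the part $F=U/I$ of $\rr$ with $i=0$. It is the coordinate ring of the image of $\mathbb P(\PP)$ in $\mathbb P(V)$, which is the osculating variety.

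For $r=1$, the bundle $M_1$ is the conormal bundle of $X$ twisted by $L$. So $dv\mapsto j(v)$ identifies $\Omega_R$ modulo torsion with $E_1$, and $\rr(E_1)=\rr(\Omega_R)$.

Put $\EE=\bigoplus_{w=0}^rS^w\Omega$. The powers of $\II$ filter $\PP$, with $\gr\PP=\EE\otimes L$. This induces a multiplicative filtration of $\Sym\PP$ by \emph{weight}. It is finite in each degree, and $\gr S^t\PP=S^t\EE\otimes L^t$. Since the characteristic is zero, we identify symmetric powers with $\SG_t$-invariant tensors, and taking invariants is exact.

\subsection{Sufficiently Ample Line Bundles}

A statement holds for $L$ \emph{sufficiently ample}, written $L\gg0$, if there is a line bundle $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is nef. We use Fujita's theorem \cite[1.4.35]{Laz}: given a coherent sheaf $\FF$ and an ample line bundle $H$ on a projective scheme, there is $m_0$ such that $\FF\otimes H^m\otimes H'$ has no higher cohomology for all $m\ge m_0$ and all nef $H'$. By Castelnuovo--Mumford regularity, $\FF\otimes L$ is then globally generated for $L\gg0$. Setting \ref{set} also holds for $L\gg0$, since $L$ is then the product of $H^r$, with $H$ very ample, and a globally generated line bundle.

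\begin{lemma}\label{van}
\begin{enumerate}[(a)]
\item Let $\KK$ be a bounded complex of coherent sheaves on $X^t$. For $L\gg0$, the functor $H^0(-\otimes L^{\boxtimes t})$ commutes with the homology of $\KK$.
\item Let $\FF_1\otimes\cdots\otimes\FF_w\to\FF$ be a surjection of coherent sheaves on a projective variety $Y$. For $L_1,\ldots,L_w\gg0$ on $Y$, the map $\bigotimes_aH^0(\FF_a\otimes L_a)\to H^0(\FF\otimes L_1\otimes\cdots\otimes L_w)$ is onto.
\item For $L\gg0$, the bundle $S^t\EE\otimes L^{t+i}$ has no higher cohomology for all $i,t\ge0$ with $i+t>0$.
\item Fix $a,b\ge0$. For $L\gg0$, the bundle $M_0^{\otimes a}\otimes M_r^{\otimes b}\otimes L^i$ has no higher cohomology for all $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Fujita's theorem to the cycles and boundaries of $\KK$. For (b), apply it on $Y^w$ to the kernel of the surjection from $\FF_1\boxtimes\cdots\boxtimes\FF_w$ to $\FF$, placed on the small diagonal.

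For (c), choose $H$ with $\EE\otimes H$ ample. Fujita's theorem on $\mathbb P(\EE)$ gives a $t_0$ such that the claim holds for all $t\ge t_0$ once $L$ and $L\otimes H^{-1}$ are nef. The finitely many remaining $t$ are covered by Fujita's theorem on $X$.

For (d), we may assume that $L$ has no higher cohomology. Then $Rp_{1*}(\II^{w+1}\otimes p_2^*L)=M_w$ for $w=0,r$, and $\II^{w+1}$ is flat over the first factor. By the K\"unneth formula, the groups in question are the cohomology groups on $X\times X^{a+b}$ of
$$\Big(\bigotimes_{c\le a}p_{0c}^*\II\otimes\bigotimes_{c>a}p_{0c}^*\II^{r+1}\Big)\otimes\big(L^i\boxtimes L^{\boxtimes(a+b)}\big).$$
The first factor does not depend on $L$, so Fujita's theorem applies.
\end{proof}

\section{Ideals of Diagonals}\label{local}

This section contains the local part of the argument.

\begin{notation}\label{not}
Fix $t\ge1$ and write $[t]=\{1,\ldots,t\}$. For $a\in[t]$, let $z_a=(z_{a1},\ldots,z_{an})$ be a vector of variables. Let $A\subset k[z]$ be the subring generated by the entries of the differences $z_a-z_b$. Thus $A=\Sym(k^n\otimes W)$, where $W$ is the standard representation of $\SG_t$, of dimension $t-1$. For $\sigma\subset[t]$ put
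$$\bb_\sigma=A\cap\sum_{a\in\sigma}(z_a)^{r+1},\qquad N_t=\bb_{[t]}\Big/\sum_{a\in[t]}\bb_{[t]\setminus a}.$$
Let $K$ be the quotient of the Koszul complex of $1,\ldots,1$ over $A$ with terms
$$K_p=\bigoplus_{|\sigma|=t-p}(A/\bb_\sigma)\,e_{[t]\setminus\sigma}.$$
\end{notation}

That Koszul complex is exact, so $H_0(K)=0$ and $H_1(K)=N_t$. We have $\bb_\sigma=0$ for $|\sigma|\le1$. In general $\bb_\sigma$ is extended from the ideal defined in the same way with $\sigma$ in place of $[t]$. By the pigeonhole principle,
\begin{equation}\label{pigeon}
\text{every form of degree $>r|\sigma|$ in the $z_a-z_b$ with $a,b\in\sigma$ lies in $\bb_\sigma$.}
\end{equation}

Let $k[\xi]$ be the graded dual of $k[z]$, with $\xi_{ai}$ acting as $\partial/\partial z_{ai}$. The ring $A$ is the common kernel of the entries of $\xi_1+\cdots+\xi_t$, so its graded dual is
$$B=k[\xi]/(\xi_1+\cdots+\xi_t).$$
The dual of $A/\bb_\sigma$ is the subspace $B_\sigma\subset B$ spanned by the monomials that have degree at most $r$ in $\xi_a$ for each $a\in\sigma$.

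We homogenize these degree conditions. Let $P=k[\xi,s_1,\ldots,s_t]$, and consider the $(n+t-1)\times t$ matrix
$$\Phi=\begin{bmatrix}\xi_1&\cdots&\xi_{t-1}&\xi_t\\ s_1&&&-s_t\\ &\ddots&&\vdots\\ &&s_{t-1}&-s_t\end{bmatrix},$$
where each $\xi_a$ is a column of length $n$. Put $C=P/I_t(\Phi)$. This ring describes the closure of a linear space in a product of projective spaces. Such closures were studied in \cite{AB,Li}.

\begin{lemma}\label{det}
The Eagon--Northcott complex of $\Phi$ is a resolution of $C$ of length $n$. The product $s=s_1\cdots s_t$ is regular on $C$, and $I_t(\Phi)P_s$ is generated by the entries of $\sum_a\xi_a/s_a$.
\end{lemma}

\begin{proof}
The zero set of $I_t(\Phi)$ is the projection of
$$\Big\{(\lambda,\xi,s_1,\ldots,s_t)\ \Big|\ \lambda\in\mathbb P^{t-1},\ \sum_a\lambda_a\xi_a=0,\ \lambda_1s_1=\cdots=\lambda_ts_t\Big\}.$$
Put $d=\dim P-n=nt+t-n$. The stratum on which no $\lambda_a$ vanishes has dimension $(t-1)+n(t-1)+1=d$, and $s=0$ cuts out a subset of dimension $d-1$ in it. Suppose exactly $m<t$ of the $\lambda_a$ are nonzero. Then the corresponding $s_a$ vanish, and the stratum has dimension $(m-1)+n(t-1)+(t-m)=d-1$.

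Thus $I_t(\Phi)$ has the generic height $n$. It is therefore resolved by the Eagon--Northcott complex \cite[A2.10]{Eis} and is unmixed. Since $(I_t(\Phi),s)$ has height $n+1$, the element $s$ is regular on $C$. For the last assertion, divide column $a$ by $s_a$ and add all the other columns to the last one.
\end{proof}

\begin{proposition}\label{key}
We have $H_p(K)=0$ for $p<t-n$. For every $p$, the module $H_p(K)$ vanishes in degrees $w\le rt$.
\end{proposition}

\begin{proof}
Grade $C$ by $\mathbb Z^t$, giving $\xi_a$ and $s_a$ the $a$-th unit vector as degree. It is also graded by the total degree in $s_1,\ldots,s_t$, which we call the $s$-degree.

By Lemma \ref{det}, the map $f(\xi)\mapsto s^rf(\xi_1/s_1,\ldots,\xi_t/s_t)$ identifies $B$ with the component of $C_s$ of degree $(r,\ldots,r)$. It identifies $B_\sigma$ with the same component of the subring $C[s_a^{-1}:a\notin\sigma]$. Degree $w$ in $B$ corresponds to $s$-degree $rt-w$. So the graded dual of $K$ is a component of the \v Cech complex of $C$ on $s_1,\ldots,s_t$. With $\mathfrak s=(s_1,\ldots,s_t)$, it follows that $H_p(K)_w$ is dual to the part of $H^p_{\mathfrak s}(C)$ of degree $(r,\ldots,r)$ and $s$-degree $rt-w$.

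Let $P_\bullet$ be the Eagon--Northcott resolution. Since $H^i_{\mathfrak s}(P)=0$ for $i\ne t$,
$$H^p_{\mathfrak s}(C)\cong H_{t-p}\big(H^t_{\mathfrak s}(P_\bullet)\big).$$
This vanishes for $t-p>n$. Next, for $i\geq1$ a basis element of $P_i$ is a wedge product of rows of $\Phi$ tensored with a divided power of columns. Its $s$-degree is the number of rows it uses from the last $t-1$. So every $P_i$ is generated in $s$-degrees at most $t-1$. As $H^t_{\mathfrak s}(P)$ lives in $s$-degrees at most $-t$, the module $H^p_{\mathfrak s}(C)$ lives in negative $s$-degrees.
\end{proof}

\begin{corollary}\label{Nt}
Let $t\ge2$.
\begin{enumerate}[(a)]
\item $\bb_{[t]}=A_{>rt}+\sum_a\bb_{[t]\setminus a}$.
\item $(N_t)_w=0$ if $w(t-2)>r(t-1)^2$. In particular, $N_t$ has finite length for $t\ge3$.
\item $N_t=0$ if $t>\min\{n+1,r+2\}$.
\item Let $c=1$ for $t$ odd and $c=2$ for $t$ even. If $3\le t\le n+1$ and $r\ge c(t-2)$, then $N_t^{\SG_t}\ne0$.
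\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{pigeon} and Proposition \ref{key} with $p=1$.

For (b), take a monomial of degree $w$ in the entries of $z_1-z_t,\ldots,z_{t-1}-z_t$. For some $a<t$, its degree in $z_a-z_t$ is at most $w/(t-1)$. The remaining factor has degree at least $w(t-2)/(t-1)>r(t-1)$, so it lies in $\bb_{[t]\setminus a}$ by \eqref{pigeon}.

For (c), the case $t>n+1$ is Proposition \ref{key}. If $t>r+2$, then
$$(rt+1)(t-2)-r(t-1)^2=t-2-r>0,$$
and (a) and (b) together cover all degrees.

For (d), note that the dual of $N_t$ is $\big(\bigcap_aB_{[t]\setminus a}\big)/B_{[t]}$. Let $\Delta_b$ be the determinant of the first $t-1$ coordinates of the vectors $\xi_a$ with $a\ne b$. In $B$, all the $\Delta_b$ agree up to sign with one nonzero alternating element $\Delta$. Put
$$f=\Delta^{c(t-1)}\,(\xi_{11}\xi_{21}\cdots\xi_{t1})^{\,r-c(t-2)}.$$
This element is nonzero, and it is invariant because $c(t-1)$ is even. For each $a$ we have $\Delta^{t-1}=\pm\prod_{b\ne a}\Delta_b$, and this product has degree $t-2$ in every $\xi_b$ with $b\ne a$. Hence $f\in B_{[t]\setminus a}$. But $\deg f=rt+c>rt$, so $f\notin B_{[t]}$.
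\end{proof}

\begin{proposition}\label{N3}
If $r=1$, then $N_3$ is concentrated in degree $4$. There it is the component $S_{2,2}k^n\otimes(\wedge^2W)^{\otimes2}$ of $A_4$, on which $\SG_3$ acts trivially.
\end{proposition}

\begin{proof}
By Corollary \ref{Nt}(a) and (b), $N_3$ is concentrated in degree $4$. Part (a) for $t=2$ gives $\bb_{\{a,b\}}=(z_a-z_b)^3A$. Since $\dim W=2$, the Cauchy formula reads
$$A_4=(S^4k^n\otimes S^4W)\oplus(S_{3,1}k^n\otimes\wedge^2W\otimes S^2W)\oplus\big(S_{2,2}k^n\otimes(\wedge^2W)^{\otimes2}\big).$$
Let $w\in W$ be the vector corresponding to $z_a-z_b$. Then $(\bb_{\{a,b\}})_4$ is the part of degree at least $3$ in $k^n\otimes w$, namely
$$(S^4k^n\otimes w^3W)\oplus(S_{3,1}k^n\otimes\wedge^2W\otimes w^2).$$
Up to sign, the three vectors $w$ are $w_1,w_2,w_1+w_2$ for a basis $w_1,w_2$ of $W$. The three spaces $w^3W$ span $S^4W$, and the three squares $w^2$ span $S^2W$. Only the last summand survives.
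\end{proof}

\section{Osculating Varieties}\label{osc}

We return to Setting \ref{set}. For a representation $G$ of $GL_n$, write $G(\Omega)$ for the bundle obtained from $G$ by replacing $k^n$ with $\Omega$.

Let $\DD$ be the ideal of the small diagonal in $X^t$, so that $\gr_\DD\OO_{X^t}=A(\Omega)$. Number the factors of $X\times X^t$ from $0$ to $t$, and let $\II_{0a}$ be the ideal of the diagonal in the factors $0$ and $a$. For $\sigma\subset[t]$ define
$$\BB_\sigma=\ker\Big(\OO_{X^t}\longrightarrow \mathrm{pr}_*\big(\OO_{X\times X^t}\big/\textstyle\sum_{a\in\sigma}\II_{0a}^{r+1}\big)\Big).$$
This ideal is pulled back from $X^\sigma$.

For $\sigma=[t]$, the target twisted by $L^{\boxtimes t}$ is supported on the small diagonal, and as a sheaf of vector spaces on $X$ it is $\PP^{\otimes t}$. We obtain subsheaves of vector spaces
$$\FF_t=\big(L^{\boxtimes t}\otimes\OO_{X^t}/\BB_{[t]}\big)^{\SG_t}\subset S^t\PP.$$
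Locally, $\FF_t$ is spanned by the products $j(g_1)\cdots j(g_t)$ of jets of sections of $L$. Hence
$$F'=k\oplus\bigoplus_{t\geq1}H^0(X,\FF_t)$$
is a ring with $F'_1=V$ and $F\subset F'\subset\bigoplus_tH^0(S^t\PP)$. As $V$ generates $\PP$, the last ring is a finite $U$-module, and therefore so is $F'$. Moreover, the ideal $I$ of the osculating variety satisfies
\begin{equation}\label{It}
I_t=H^0(X^t,\BB_{[t]}\otimes L^{\boxtimes t})^{\SG_t}.
\end{equation}

Let $u=(u_1,\ldots,u_n)$ be variables, and put
$$G_t=(A/\bb_{[t]})^{\SG_t}\subset S^t\big(k[u]/(u)^{r+1}\big).$$
A product of translation-invariant polynomials is translation-invariant. So $G=k\oplus\bigoplus_{t\ge1}G_t$ is a $GL_n$-stable subalgebra of $\Sym(k[u]/(u)^{r+1})$. The bundle $\GG_t=G_t(\Omega)$ is a direct summand of $S^t\EE$, and it does not depend on $L$.

\begin{lemma}\label{model}
\begin{enumerate}[(a)]
\item The completed local ring of $X^t$ at a closed point is a flat $A$-algebra in which $\DD$ is generated by $A_+$ and each $\BB_\sigma$ by $\bb_\sigma$.
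\item For the filtration induced by weight, $\gr\FF_t=\GG_t\otimes L^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\ne\emptyset$, the subscheme defined by $\sum_{a\in\sigma}\II_{0a}^{r+1}$ is finite over $X^t$, with at most one point in each fiber. So $\BB_\sigma$ and the filtrations can be computed after completion. Choose formal coordinates at the distinct points among the $t$ given ones, and match these points with distinct points of $\mathbb A^n$. This reduces both claims to $X=\mathbb A^n$ with $L$ trivial.

Let $y$ be the coordinates on the factor $0$, and put $v_a=z_a-y$. Write $k[z]=k[\bar z]\otimes A$, where $\bar z$ is the barycenter of the $z_a$. The map
$$k[z]\longrightarrow k[y]\otimes k[v]\Big/\sum_{a\in\sigma}(v_a)^{r+1}$$
kills $\bb_\sigma$. For a form $g\in A$, it sends $h(\bar z)g(z)$ to $h(y)g(v)$ plus terms of higher degree in $v$. By the definition of $\bb_\sigma$, the induced map on $k[\bar z]\otimes A/\bb_\sigma$ is injective on associated graded modules. Hence its kernel is zero, which proves (a).

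For $\sigma=[t]$, this also shows that weight induces the $\DD$-adic filtration on $\OO_{X^t}/\BB_{[t]}$, and that the associated graded sheaf is the image of $A(\Omega)$ in $\EE^{\otimes t}$. Twisting by $L^{\boxtimes t}$ and taking invariants gives (b).
\end{proof}

\subsection{Regularity}

Lemma \ref{van}(a) applies to only finitely many $t$ at once. The next result says that finitely many suffice.

\begin{proposition}\label{reg}
There is an integer $\rho$, depending only on $n$ and $r$, such that $\reg_UF'\le\rho$ for $L\gg0$.
\end{proposition}

\begin{proof}
We first show that $G_+$ is a finite module over $\Sym G_2$. A point of $\Spec\Sym(k[u]/(u)^{r+1})$ is a polynomial $\phi(\xi)$ of degree at most $r$. Take $t=2$ in Notation \ref{not}. The elements of $G_2$ are evaluated at $\phi$ by pairing $A^{\SG_2}$ with the class of $\phi(\xi_1)\phi(\xi_2)$ in $B$. This class is $\phi(\xi_1)\phi(-\xi_1)$, which is invariant and is nonzero for $\phi\ne0$. So the quadrics in $G_2$ vanish simultaneously only at the origin. The polynomial ring $\Sym(k[u]/(u)^{r+1})$ is thus finite over $\Sym G_2$, and so is its submodule $G_+$. Giving $G_2$ degree $2$, we choose $c=c(n,r)\ge0$ such that
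$$\Tor_p^{\Sym G_2}(G_+,k)_t=0\qquad\text{for }t>2p+c.$$

Let $L\gg0$. By Lemma \ref{van}(c), no $\GG_t\otimes L^t$ with $t\ge1$ has higher cohomology. Hence Lemma \ref{model}(b) gives $\gr F'_t=H^0(\GG_t\otimes L^t)$. We may also assume that $Q=\gr F'_2$ generates $\GG_2\otimes L^2$.

For fixed $t$, consider the Koszul complex of sheaves with terms
$$\wedge^pQ\otimes\GG_{t-2p}\otimes L^{t-2p},\qquad t-2p\ge1.$$
Locally on $X$, the surjection $Q\otimes\OO_X\to\GG_2\otimes L^2$ splits. The complex is then the degree $t$ part of the tensor product of the Koszul complex of $G_+$ over $\Sym G_2$ with an exterior algebra, generated in degree $2$ and having zero differential. So its $p$-th homology sheaf $\mathcal H_p$ vanishes for $t>2p+c$.

The terms of the complex have no higher cohomology. By the hypercohomology spectral sequence, the $p$-th homology of its global sections is filtered by subquotients of the groups $H^i(X,\mathcal H_{p+i})$ with $0\le i\le n$. It therefore vanishes for $t>2p+c'$, where $c'=c+2n$.

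This complex of global sections is the associated graded complex, for a finite filtration, of the complex with terms $\wedge^pF'_2\otimes(F'_+)_{t-2p}$. Consequently
$$\Tor_p^{\Sym F'_2}(F'_+,k)_t=0\qquad\text{for }t>2p+c'.$$
In particular, $F'_+$ is finite over $\Sym F'_2$. Now apply the description of regularity by local cohomology to the even and odd parts of $F'_+$. It shows that all local cohomology modules of $F'_+$ with support in $F'_2F'$ vanish in degrees above $c'$.

The ideals $F'_2F'$ and $VF'$ both have radical $F'_+$. So $H^i_{U_+}(F')_t=0$ for all $i$ and all $t>c'$. Finally, $\dim F'\le n+\binom{n+r}{n}$, and we may take $\rho=c'+n+\binom{n+r}{n}$.
\end{proof}

\subsection{Equations and Syzygies}

\begin{theorem}\label{fiber}
Fix $p_0\ge1$. For $L\gg0$ the following hold.
\begin{enumerate}[(a)]
\item $F=F'$. In particular, $\reg F\le\rho$.
\item $\Tor_p^U(F,k)_{p+q}=0$ for $p\le p_0$ and $q>n$.
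\item $I$ is generated by the spaces $D_t$ with $2\le t\le\min\{n+1,r+2\}$.
\item For $t\ge3$, the ideal $I$ has exactly $h^0(X,N_t^{\SG_t}(\Omega)\otimes L^t)$ minimal generators of degree $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t_0=\max\{p_0+\rho,n+1\}$. By Proposition \ref{reg}, $\Tor_p^U(F',k)_t=0$ for $p\le p_0$ and $t>t_0$. Also $N_t=0$ for $t>t_0$. So only the degrees $1\le t\le t_0$ need attention, and we may use Lemma \ref{van}(a) for all of them at once.

Let $\KK$ be the complex on $X^t$ with terms $\KK_p=\bigoplus_{|\sigma|=t-p}(\OO_{X^t}/\BB_\sigma)e_{[t]\setminus\sigma}$, defined like $K$. The $\SG_t$-module $H^0(\KK_p\otimes L^{\boxtimes t})$ is induced from the $\SG_p\times\SG_{t-p}$-module
$$(V^{\otimes p}\otimes\mathrm{sgn})\otimes H^0\big(X^{t-p},L^{\boxtimes(t-p)}\otimes\OO/\BB_{[t-p]}\big).$$
Its invariants are thus $\wedge^pV\otimes F'_{t-p}$. The induced differential is the Koszul differential, up to nonzero scalars. Therefore
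$$\Tor_p^U(F',k)_t\cong H^0\big(X^t,H_p(\KK)\otimes L^{\boxtimes t}\big)^{\SG_t}.$$
By Lemma \ref{model}(a) and Proposition \ref{key}, the sheaf $H_p(\KK)$ vanishes for $p=0$ and for $t-p>n$. The first vanishing says that $F'$ is a cyclic $U$-module, which is (a). The second gives (b).

By Lemma \ref{model}(a) and Corollary \ref{Nt}, for $t\geq2$ we have
$$\BB_{[t]}=\DD^{rt+1}+\sum_a\BB_{[t]\setminus a},$$
and the term $\DD^{rt+1}$ is redundant when $t>\min\{n+1,r+2\}$. Twist by $L^{\boxtimes t}$, take global sections, and symmetrize. By \eqref{It}, the left side gives $I_t$. The first term on the right gives $D_t$, and the others give $VI_{t-1}$. Since $I_1=0$, this proves (c). It also shows that
\begin{equation}\label{mingen}
I_t/VI_{t-1}\cong H^0(X^t,\NN_t\otimes L^{\boxtimes t})^{\SG_t},\qquad\text{where }\NN_t=\BB_{[t]}\Big/\sum_a\BB_{[t]\setminus a}.
\end{equation}

Let $t\ge3$. The ideals $\bb_\sigma$ are homogeneous and $N_t$ has finite length. So the powers of $\DD$ induce a finite equivariant filtration of $\NN_t$ whose associated graded sheaf is $N_t(\Omega)$. For $L\gg0$ the quotients, twisted by $L^t$, have no higher cohomology, and (d) follows.
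\end{proof}

\section{Rees Algebras of Modules of Jets}\label{jets}

It remains to find the equations that involve the variables $x$.

\begin{theorem}\label{main}
For $L\gg0$, the defining ideal $\J\subset S\otimes U$ of $\rr(E_r)$ is generated by
$$(I_X)_2\subset S_2,\qquad H^0\big(X^2,\II^{r+1}\otimes(L\boxtimes L)\big)\subset S_1\otimes U_1,$$
and the spaces $D_t\subset U_t$ with $2\le t\le\min\{n+1,r+2\}$. Moreover, $\rr$ and $\widetilde\rr$ agree in all bidegrees $(i,t)$ with $i\ge1$.
\end{theorem}

\begin{proof}
We use Lemma \ref{van}(d) for $a\le2$ and $b\le n+1$. The vanishing of $H^1(M_0\otimes L^i)$ and $H^1(\wedge^2M_0\otimes L^i)$ for $i\ge1$ shows, as usual, that $R_i=H^0(L^i)$ and that $I_X$ is generated by quadrics.

Fix $i\ge1$ and $t\ge0$, and twist the exact Koszul complex
$$\cdots\to\wedge^2M_r\otimes U_{t-2}\to M_r\otimes U_{t-1}\to\OO_X\otimes U_t\to S^t\PP\to0$$
by $L^i$. The bundles $\wedge^bM_r\otimes L^i$ with $b\le n+1$ have no higher cohomology, and $\dim X=n$. So the sequence
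$$H^0(M_r\otimes L^i)\otimes U_{t-1}\longrightarrow R_i\otimes U_t\longrightarrow\widetilde\rr_{i,t}\longrightarrow0$$
is exact. This proves the last assertion. It also shows that, modulo $I_X$, the part of $\J$ of positive $x$-degree is generated by the spaces $H^0(M_r\otimes L^i)$ with $i\ge1$.

Since $H^1(M_0\otimes M_r\otimes L^i)=0$, the map $V\otimes H^0(M_r\otimes L^i)\to H^0(M_r\otimes L^{i+1})$ is onto. Hence the single space $H^0(M_r\otimes L)=H^0(\II^{r+1}\otimes(L\boxtimes L))$ suffices. The part of $\J$ of $x$-degree zero is $I$, which is described by Theorem \ref{fiber}(c).
\end{proof}

Thus $E_r$ is a linearly presented $R$-module of fiber type. Recall that the \emph{relation type} is the largest $T$-degree of a minimal generator of $\J$.

\begin{corollary}\label{rt}
For $L\gg0$, the relation type of $E_r$ is at most $\min\{n+1,r+2\}$. It equals $n+1$ if $r\ge2n-2$, and it equals $r+2$ if $r$ is odd and $n\ge r+1$.
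\end{corollary}

\begin{proof}
The bound is Theorem \ref{main}. A minimal generator of $I$ is a minimal generator of $\J$. We have $D_2\ne0$ for $L\gg0$, since it surjects onto $H^0(S^{2r+2}\Omega\otimes L^2)$. This settles the case $n=1$. In the other cases, apply Theorem \ref{fiber}(d) and Corollary \ref{Nt}(d) with $t=n+1$ or $t=r+2$. Note that a nonzero bundle twisted by $L^t$ has nonzero sections for $L\gg0$.
\end{proof}

\section{Rees Algebras of Modules of Differentials}\label{kahler}

Throughout this section $r=1$, so that $\rr=\rr(\Omega_R)$. The quadrics in $Q_w$ have a simple form. For $w=2$ the following is the description of the quadrics containing $X$ by $2\times2$ minors; see \cite{AP}. The equations of tangential varieties arising from four factors are due to Choe \cite{Choe}, who shows that they span for curves.

\begin{proposition}\label{quadrics}
If $L=L_1\otimes\cdots\otimes L_w$ with all $L_a\gg0$, then $Q_w$ is spanned by the products
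$$\prod_{a=1}^w(f_a\otimes g_a-g_a\otimes f_a),\qquad f_a,g_a\in H^0(L_a).$$
\end{proposition}

\begin{proof}
Let $\pi:X^2\to Y=X^2/\SG_2$, and let $\OO^-$ be the alternating part of $\pi_*\OO_{X^2}$. The ideal $\II$ is locally generated by alternating functions. By averaging, $(\OO^-)^{\otimes w}$ surjects onto the $(-1)^w$-eigensheaf of $\pi_*\II^w$. Each $L_a\boxtimes L_a$ descends to a line bundle $L_a'$ on $Y$, which is sufficiently ample when $L_a$ is. Since $H^0(\OO^-\otimes L'_a)=\wedge^2H^0(L_a)$, the claim follows from Lemma \ref{van}(b).
\end{proof}

\begin{theorem}\label{diff}
Let $L=L_1\otimes L_2$ with $L_1,L_2\gg0$. A minimal generating set of the defining ideal of $\rr(\Omega_R)$ consists of bases of
$$Q_2(x,x),\quad Q_2(x,T),\quad Q_3(x,T),\quad Q_4(T,T),$$
together with $h^0(X,S_{2,2}\Omega\otimes L^3)$ of the $3\times3$ minors of $\Gamma$. The generators that involve only $T$ minimally generate the ideal of the tangential variety. Cubics are needed if and only if $n\ge2$.
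\end{theorem}

\begin{proof}
The transposition acts on $\II^w/\II^{w+1}$ by $(-1)^w$. So symmetric tensors vanish to even order on the diagonal, and alternating tensors to odd order. It follows that
$$(I_X)_2=Q_2,\qquad H^0(\II^2\otimes(L\boxtimes L))=Q_2\oplus Q_3,\qquad D_2=Q_4.$$
By Theorem \ref{main}, all remaining generators can be taken in $D_3$. Proposition \ref{N3} gives $\NN_3=S_{2,2}\Omega$, a quotient of $\DD^4/\DD^5$. So \eqref{mingen} reads
$$I_3/VI_2\cong H^0(X,S_{2,2}\Omega\otimes L^3).$$
This space is nonzero exactly when $n\ge2$. We must show that it is spanned by minors of $\Gamma$.

Let $f_1,f_2,f_3\in H^0(L_1)$ and $g_1,g_2,g_3\in H^0(L_2)$. As a section on $X^3$, with points $(y_1,y_2,y_3)$, the cubic $\det(f_ag_b)\in U_3$ equals
$$\tfrac16\det\big(f_a(y_c)\big)\cdot\det\big(g_b(y_c)\big).$$
Both factors are alternating. The sign representation does not occur in $A_0$ or $A_1$, and its component in $A_2$ is $\wedge^2k^n\otimes\wedge^2W$. So both factors lie in $\DD^2$, and the minor lies in $D_3$.

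By Lemma \ref{van}(a), taking leading terms gives surjections
$$\wedge^3H^0(L_i)\longrightarrow H^0(\wedge^2\Omega\otimes L_i^3),\qquad i=1,2.$$
Products of two elements of $\wedge^2k^n\otimes\wedge^2W$ span the component $S_{2,2}k^n\otimes(\wedge^2W)^{\otimes2}$ of $A_4$. Hence the class of the minor is, up to a nonzero constant, the image of the two leading terms under the surjection $\wedge^2\Omega\otimes\wedge^2\Omega\to S_{2,2}\Omega$. Now Lemma \ref{van}(b) shows that these classes span.
\end{proof}

\begin{example}\label{ex}
Let $X=\mathbb P^n$ and $L=\OO(m)$ with $m\gg0$. As a representation of $GL_{n+1}$, the space $V\otimes V$ is $\bigoplus_{i=0}^m S_{2m-i,i}$, and the $i$-th summand vanishes to order exactly $i$ on the diagonal. So $Q_4$ is the sum of the $S_{2m-i,i}$ with $i\ge4$ even. The minimal cubics form the representation $H^0(S_{2,2}\Omega\otimes\OO(3m))=S_{3m-4,2,2}$. This agrees with the result of Oeding and Raicu \cite{OR}. They find further generators for $m=3$ and $m=4$, including quartics for $m=3$. So the ampleness hypothesis cannot be dropped.
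\end{example}

\subsection{Depth and Cohen--Macaulayness}

For curves, the sequence \eqref{ses} below is the analogue of one used for tangent developables in \cite{AFPRW,Park}.

\begin{theorem}\label{depth}
For $L\gg0$, the ring $\rr(\Omega_R)$ has depth $3$ if $H^1(X,\OO_X)=0$, and depth $2$ otherwise. Its dimension is $2n+2$. So it is never Cohen--Macaulay, and it is almost Cohen--Macaulay only for $X=\mathbb P^1$.
\end{theorem}

\begin{proof}
The dimension is $\dim R+\operatorname{rank}\Omega_R=2n+2$. For $0\le w\le t$, the weight $w$ part of $S^t(k[u]/(u)^2)$ is the irreducible representation $S^wk^n$. By duality, it lies in $G_t$ exactly when the $w$-th elementary symmetric polynomial in $\xi_{11},\ldots,\xi_{t1}$ is nonzero in $B$. This happens exactly when $w\ne1$.

By Lemma \ref{model}(b), the quotient $S^t\PP/\FF_t$ is therefore concentrated in weight one and equals $\Omega\otimes L^t$. On these quotients, $j(v)$ acts as multiplication by $v$. We have $H^1(\FF_t)=0$ by Lemma \ref{van}(c). So Theorems \ref{fiber}(a) and \ref{main} give an exact sequence
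\begin{equation}\label{ses}
0\longrightarrow\rr\longrightarrow\widetilde\rr\longrightarrow Z=\bigoplus_{t\ge1}H^0(\Omega\otimes L^t)\longrightarrow0,
\end{equation}
where the variables $x$ annihilate $Z$. Let $\MM=(x,T)$. Then
$$H^0_\MM(Z)=0,\qquad H^1_\MM(Z)=\bigoplus_{t\le0}H^0(\Omega\otimes L^t),\qquad H^2_\MM(Z)\supset H^1(X,\Omega)\ne0.$$
In particular, $H^1_\MM(Z)=0$ if and only if $H^0(X,\Omega)=0$.

Let $Y=\Spec_X\Sym(L\oplus\PP)$. Then $H^0(Y,\OO_Y)=\widetilde\rr$, and $H^1(Y,\OO_Y)=H^1(X,\OO_X)$ by Lemma \ref{van}(c). The ideal $\MM$ cuts out the zero section of the smooth variety $Y$, which has codimension $n+2\ge3$. So the spectral sequence with terms $H^i_\MM(H^l(Y,\OO_Y))$ converges to zero in total degrees at most $2$. This gives
$$H^0_\MM(\widetilde\rr)=H^1_\MM(\widetilde\rr)=0,\qquad H^2_\MM(\widetilde\rr)\cong H^1(X,\OO_X).$$
From \eqref{ses} we obtain $\depth\rr\ge2$ and an exact sequence
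$$0\to H^1_\MM(Z)\to H^2_\MM(\rr)\to H^1(X,\OO_X)\to H^2_\MM(Z)\to H^3_\MM(\rr).$$
By Hodge symmetry, $h^0(X,\Omega)=h^1(X,\OO_X)$. If this number is positive, then $H^2_\MM(\rr)\ne0$. If it is zero, then $H^2_\MM(\rr)=0$ and $H^3_\MM(\rr)\ne0$.
\end{proof}

\end{document}
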